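\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\setlist{itemsep=0.1pt}

\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Al{\mathfrak{A}}
\def\bl{\mathfrak{b}}
\def\BlMod{(\Al,\bl)}
\def\e{\varepsilon}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\ad{\mathrm{ad}}
\def\sgn{\mathrm{sgn}}
\def\AS{{\mathrm{AS}}}
\def\Aut{{\mathrm{Aut}}}
\def\EV{{\mathrm{EV}}}
\def\Hol{{\mathrm{Hol}}}
\def\IHX{{\mathrm{IHX}}}
\def\LD{{\mathrm{LD}}}
\def\LE{{\mathrm{LE}}}
\def\LV{{\mathrm{LV}}}
\def\OR{{\mathrm{OR}}}

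\title{Generic non-universality of the Kricker lift of the Kontsevich integral and the Lescop equivariant invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For knots with trivial Alexander polynomial, the invariants of Kricker and Lescop are universal finite type invariants with respect to null Lagrangian-preserving surgeries. Audoux and Moussard studied their universality in degree $2$ for a family of other Blanchfield modules, and met a single exceptional case. We prove that, in higher degree, universality fails generically. It fails for every Blanchfield module whose Alexander polynomial has four roots in general position, and it does so in every even degree $n\geq10$ if one of these roots is simple. This covers almost all Alexander polynomials of any given degree $2g\geq8$, and all those whose roots generate a group of rank at least $21$. Every knot in $S^3$ with such a polynomial has a partner in $S^3$ from which it is separated by a finite type invariant, but not by the Kricker and Lescop invariants up to the same degree.
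\end{abstract}

\tableofcontents

\section{Introduction}

A theory of finite type invariants begins with a move on a class of topological objects, and it singles out the invariants that behave like polynomials under this move. Its main problem is to find a universal invariant, through which all the others factor. The Kontsevich integral solves this problem for knots in $S^3$ and crossing changes \cite{BN}. The Le--Murakami--Ohtsuki invariant solves it for integral homology $3$--spheres \cite{Le}, where the move can be taken to be the Borromean surgery of Goussarov and Habiro \cite{GGP,Hab}.

The theory considered here concerns \emph{$\Q$SK--pairs}, that is null-homologous knots in rational homology $3$--spheres. Its move is the null Lagrangian-preserving surgery, by which Lescop \cite{Les2} extended the null-move of Garoufalidis and Rozansky \cite{GR}. Two series of finite type invariants were expected to be universal for it: the rational lift of the Kontsevich integral due to Kricker \cite{Kri,GK}, and the equivariant configuration space invariant due to Lescop \cite{Les1}. Up to the invariants of degree $0$ and $1$, both are indeed universal when the Alexander polynomial is trivial \cite{GR,Les2,Mou1}.

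The surgeries preserve the rational Blanchfield module $\BlMod$, so the question can be asked for one module at a time. Let $\delta$ be the annihilator of $\Al$, and let $\G_n^b\BlMod$ be the part of the degree $n$ graded space that comes from Borromean surgeries. Moussard \cite{Mou1} defined two spaces of Jacobi diagrams which fit in a commutative diagram
\[
\vcenter{\hbox{\begin{tikzpicture}[xscale=1.5,yscale=0.6]
\node (A) at (0,0) {$\A_n\BlMod$};
\node (G) at (2,2) {$\G_n^b\BlMod$};
\node (D) at (2,-2) {$\A_n(\delta)$};
\draw[->] (A) -- node[above left] {$\varphi_n$} (G);
\draw[->] (A) -- node[below left] {$\psi_n$} (D);
\draw[->] (G) -- node[right] {$Z_n$} (D);
\end{tikzpicture}}},
\]
where $Z_n$ is the degree $n$ part of either the Kricker or the Lescop invariant. She proved that $\varphi_n$ is onto, and that $\psi_n$ is an isomorphism for a direct sum of at least $\frac{3n}2$ copies of one module. Audoux and Moussard \cite{AM1} then studied $\psi_2$ for sums of copies of a module of $\Q$--dimension two. They found it to be injective except in one case, which has $\delta=t+1+t^{-1}$ and thus does not occur in integral homology spheres. Later \cite{AM2}, they refined the Kricker invariant into a universal one and showed that $\varphi_n$ is always an isomorphism. Hence the Kricker and Lescop invariants are universal in degree $n$ exactly when $\psi_n$ is injective, and the exceptional case is a true failure of universality.

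These results leave room for universality to be the rule, with failures confined to special modules. We show that, on the contrary, it fails for almost every module of large enough dimension. Let $\Delta$ be the Alexander polynomial, that is the order of $\Al$. Call a quadruple $(\lambda_1,\lambda_2,\lambda_3,\lambda_4)$ of complex roots of $\Delta$ \emph{isolated} if the only $a\in\Z^4$ for which
\[
\lambda_1^{a_1}\lambda_2^{a_2}\lambda_3^{a_3}\lambda_4^{a_4}\ \text{ is a root of }\Delta
\]
are the four basis vectors and their opposites. Our main result is the following (Propositions \ref{propextension}, \ref{propcharacter} and \ref{propkernel}).

\begin{theorem}\label{thmain}
Let $\BlMod$ be a Blanchfield module whose Alexander polynomial has an isolated quadruple of roots, one of which has multiplicity $N$. Then, for every even $n\geq2N+8$, the map $\psi_n:\A_n\BlMod\to\A_n(\delta)$ is not injective. Its kernel contains a non-zero linear combination of trees.
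\end{theorem}

Nothing is assumed about the other roots, the structure of $\Al$ or the form $\bl$. Since trees are connected, the failure can be seen on pairs of classical knots.

\begin{theorem}\label{thknots}
Let $K\subset S^3$ be a knot whose Blanchfield module is as in Theorem \ref{thmain}, and let $n\geq2N+8$ be even. There is a knot $K'\subset S^3$, with the same Blanchfield module, such that:
\begin{enumerate}
\item all finite type invariants of degree less than $n$ agree on $K$ and $K'$;
\item the Kricker and Lescop invariants of $K$ and $K'$ agree up to degree $n$ included;
\item some finite type invariant of degree $n$ separates $K$ from $K'$.
\end{enumerate}
\end{theorem}

The hypothesis is a weak one, as the next statement shows. Recall that every integral polynomial $1+a_1z^2+\dots+a_gz^{2g}$ is the Conway polynomial of a knot in $S^3$ \cite{Sei}.

\begin{corollary}\label{corgeneric}\
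\begin{enumerate}
\item Fix $g\geq4$. Among the Conway polynomials $1+a_1z^2+\dots+a_gz^{2g}$ with $|a_i|\leq B$, consider those for which $\psi_n$ has a non-trivial kernel for every corresponding Blanchfield module and every even $n\geq10$. Their proportion tends to $1$ as $B\to\infty$.
\item If $\psi_n$ is injective for infinitely many even $n$, then the roots of $\Delta$ generate a subgroup of $\C^*$ of rank at most $20$.
\end{enumerate}
\end{corollary}

For an explicit example, take $\Delta=\prod_{m\in\{1,2,4,6\}}(m+1-mt)(m+1-mt^{-1})$, whose simple roots $2,\frac32,\frac54,\frac76$ form an isolated quadruple. For the sum of $N$ copies of a module with this polynomial, $\psi_n$ is an isomorphism when $n\leq\frac23N$ by \cite{Mou1}, and has a kernel when $n\geq2N+8$ is even. So the number of copies required in Moussard's theorem really grows linearly with the degree.

We do not obtain a complete classification. Our method says nothing when $\Delta$ has degree at most $6$, which includes the modules for which $\psi_2$ is computed in \cite{AM1}, or when $\Delta$ is a product of cyclotomic polynomials. We do not know whether there is a non-trivial module for which all the maps $\psi_n$ are injective.

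\section{Definitions and strategy}

\subsection{Definitions}

We follow the conventions of \cite{AM1,Mou1}. Set $\Lambda=\Q[t^{\pm1}]$ and $\overline{P}(t)=P(t^{-1})$.

\paragraph{Blanchfield modules.}
A \emph{Blanchfield module} $\BlMod$ is a finitely generated torsion $\Lambda$--module $\Al$ on which $1-t$ is invertible, with a non-degenerate hermitian form $\bl:\Al\times\Al\to\Q(t)/\Lambda$ that is $\Lambda$--linear in the first variable. We write $\tau$ for the multiplication by $t$, seen as a linear automorphism of the finite dimensional $\Q$--vector space $\Al$. It belongs to the group $\Aut\BlMod$ of automorphisms of the module that preserve $\bl$.

Set $H=\Al\otimes_\Q\C$, and let $H_\alpha$ be the generalized eigenspace of $\tau$ for the eigenvalue $\alpha$. Its dimension is the multiplicity of $\alpha$ as a root of $\Delta$. We say that the elements of $H_\alpha$ have \emph{type} $\alpha$.

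\paragraph{Spaces of $\BlMod$--colored diagrams.}
An \emph{$\BlMod$--colored diagram} is a uni-trivalent graph in which every component has a trivalent vertex, together with:
\begin{itemize}
\item a cyclic order at each trivalent vertex;
\item an orientation and a label in $\Lambda$ on each edge;
\item a label $\gamma_v\in\Al$ on each univalent vertex, or \emph{leg}, $v$;
\item for any two distinct legs, a \emph{linking} $f_{vv'}\in\frac1\delta\Lambda$ representing $\bl(\gamma_v,\gamma_{v'})$, with $f_{v'v}=\overline{f_{vv'}}$.
\end{itemize}
Its \emph{degree} is its number of trivalent vertices. Suppose that the edges at two legs $v$ and $v'$ point to these legs and are labelled $P$ and $Q$. To \emph{join $v$ to $v'$ by $R$} is to replace these two edges by a single one, oriented from the side of $v$ to the side of $v'$ and labelled $P\overline{Q}R$.

The space $\A_n\BlMod$ is spanned over $\Q$ by the colored diagrams of degree $n$, subject to the following relations.
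\begin{description}[labelwidth=2.4em,leftmargin=3em]
\item[$\AS$] Reversing the cyclic order at a vertex changes the sign.
\item[$\IHX$] The Jacobi relation holds along every edge labelled $1$.
\item[$\LE$] A diagram is $\Q$--linear in the label of each edge.
\item[$\OR$] An edge labelled $P$ may be reversed and labelled $\overline{P}$.
\item[$\Hol$] The labels of the three edges leaving a trivalent vertex may be multiplied simultaneously by $t$.
\item[$\LV$] For each leg $v$, a diagram is $\Q$--linear in $\big(\gamma_v,(f_{vv'})_{v'\neq v}\big)$.
\item[$\EV$] A factor $Q$ may be removed from the label of an edge pointing to a leg $v$, provided $\gamma_v$ and all the $f_{vv'}$ are multiplied by $Q$.
\item[$\LD$] Suppose that $D$ and $D'$ differ only in that $f^D_{vv'}=f^{D'}_{vv'}+P$ with $P\in\Lambda$, the edges at $v$ and $v'$ being labelled $1$. Then $D=D'+D''$, where $D''$ is obtained by joining $v$ to $v'$ by $P$.
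\item[$\Aut$] An element of $\Aut\BlMod$ may be applied to all the leg labels at once.
\end{description}
A diagram is \emph{plain} if all its edges are labelled $1$.

\paragraph{Spaces of $\delta$--colored diagrams.}
The space $\A_n(\delta)$ is spanned by the trivalent graphs with $n$ cyclically ordered vertices and with oriented edges labelled in $\frac1\delta\Lambda$. The relations are $\AS$, $\IHX$, $\LE$, $\OR$, $\Hol$, and a relation $\Hol'$ which allows one to multiply by $t$ the label of the third edge at the vertex of a looped edge. The map $\psi_n$ sends a colored diagram to the sum, over all partitions of its legs into pairs $\{v,v'\}$, of the diagram obtained by joining each $v$ to $v'$ by $f_{vv'}$.

\paragraph{Finite type invariants.}
Let $\F_0$ be the $\Q$--vector space spanned by the $\Q$SK--pairs with Blanchfield module $\BlMod$. For a family $\Gamma$ of $n$ disjoint null Lagrangian-preserving surgeries on $(M,K)$, set
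\[
[(M,K);\Gamma]=\sum_{\Gamma'\subset\Gamma}(-1)^{|\Gamma'|}(M,K)(\Gamma').
\]
These brackets span a subspace $\F_n$. The \emph{finite type invariants of degree at most $n$} are the linear maps on $\F_0$ that vanish on $\F_{n+1}$. The brackets of null Borromean surgeries, which are described by Y--links, span the subspace $\G_n^b\BlMod$ of $\F_n/\F_{n+1}$.

Let $D$ be a plain tree. Embed it in the exterior $X$ of $K$, and end each leg with a framed loop, its \emph{leaf}. Assume that the whole graph lifts to the infinite cyclic cover $\widetilde X$, and that the lifted leaves have the homology classes $\gamma_v$ and the equivariant linking numbers $f_{vv'}$. Cutting each inner edge by a Hopf link of leaves gives a null Y--link, which is said to \emph{realize} $D$.

\begin{theorem}[\cite{Mou1,Mou2,Les2,AM2}]\label{thknown}
There is an isomorphism $\varphi_n:\A_n\BlMod\to\G_n^b\BlMod$ which sends a plain tree to the class of the bracket of any Y--link realizing it. The degree $n$ parts of the Kricker and Lescop invariants are finite type invariants of degree at most $n$, and both satisfy $Z_n\circ\varphi_n=\psi_n$.
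\end{theorem}

The injectivity of $\varphi_n$ comes from \cite{AM2}. This theorem is needed for the topological consequences only, not for Theorem \ref{thmain}.

\subsection{Strategy}

\paragraph{Getting rid of the linkings.}
The difficulty with $\A_n\BlMod$ is to prove that an element is not zero, since $\LD$ relates diagrams with different numbers of legs. The known linear forms that factor through $\psi_n$ are of no use here. We shall work modulo the diagrams that contain a cycle, and show that every invariant linear form on a certain Lie algebra of trees, if it vanishes on brackets, extends to $\A_n\BlMod$.

The Lie algebra is a subalgebra of the one studied by Kontsevich \cite{Kon}, and the ordered product of trees that we use is modelled on the product of symplectic Jacobi diagrams of Habiro and Massuyeau \cite{HM}. The argument is a diagrammatic form of the Poincar\'e--Birkhoff reduction to resonant terms.

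\paragraph{Walking on the roots.}
A tree expands into cyclic words, and the types of the letters of a word describe a closed walk in $\C^*$. A bracket can only produce a walk that has a shortcut. With an isolated quadruple, we draw a rectangle with two spikes, which has almost no shortcuts. The remaining ones are dealt with by Cramer's rule, which applies because one side of the rectangle has more steps than the multiplicity of the corresponding root.

\paragraph{Exchanging the spikes.}
The resulting linear form distinguishes the two sides of the rectangle on which the spikes stand. The map $\psi_n$ does not. It glues these two sides together and closes each spike into a lollipop, and lollipops slide freely along edges. The difference between two ways of placing the spikes will be our element of the kernel.

\section{Preliminary results}

In this section, $\BlMod$ is any Blanchfield module.

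\subsection{Standard linkings}

For $x,y\in\Al$, the class $\bl(x,y)$ has a unique representative $e(x,y)\in\frac1\delta\Lambda$ with no pole at $0$ and with a zero at $\infty$. Set $\omega(x,y)=e(x,y)(0)$. The maps $e$ and $\omega$ are $\Q$--bilinear and invariant under $\Aut\BlMod$. The form $\omega$ is a variant of Trotter's scalar form \cite{Tro}.

\begin{lemma}\label{lemmalinkings}
For all $x,y\in\Al$, we have
\begin{equation}\label{eqe}
\overline{e(y,x)}=e(x,y)-\omega(x,y)\qquad\text{and}\qquad t\,e(x,y)=\overline{e(y,\tau x)}.
\end{equation}
The form $\omega$ is symplectic, and $e(x,y)=\omega\big(\tau(\tau-t)^{-1}x,y\big)$.
\end{lemma}

\begin{proof}
In each equality of \eqref{eqe}, both sides represent the same class modulo $\Lambda$, vanish at $0$ and have no pole at $\infty$. Hence they agree. Letting $t$ tend to $\infty$ in the first one shows that $\omega$ is skew-symmetric. Together, they give $e(\tau x,y)-t\,e(x,y)=\omega(\tau x,y)$, which is the last formula. This formula shows that a vector in the radical of $\omega$ is in the radical of $\bl$, hence is zero.
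\end{proof}

Since $\tau$ preserves $\omega$, the complex bilinear extension of $\omega$ pairs $H_\alpha$ perfectly with $H_{\alpha^{-1}}$, and trivially with every other $H_\beta$. Define
\[
f^\circ(x,y)=e(x,y)-e(x,y)(1).
\]
This is a $\Q$--bilinear lift of $\bl$ which vanishes at $t=1$, and $f^\circ(y,x)=\overline{f^\circ(x,y)}$ by \eqref{eqe}.

\subsection{From trees to linear forms}

\paragraph{Resonant trees.}
For $n\geq1$, let $\T_n$ be the $\Q$--vector space spanned by the uni-trivalent trees with $n$ cyclically ordered trivalent vertices and with legs labelled in $\Al$, modulo $\AS$, $\IHX$ and multilinearity. Labelling the edges by $1$ and taking $f_{vv'}=f^\circ(\gamma_v,\gamma_{v'})$ defines a linear map
\[
j:\T_n\to\A_n\BlMod.
\]
The \emph{bracket} of two trees is
\[
[T,T']=\sum_{v\in T,\ v'\in T'}\omega(\gamma_v,\gamma_{v'})\;T\cup_{v,v'}T',
\]
where the sum runs over the legs and $T\cup_{v,v'}T'$ is the tree obtained by joining $v$ to $v'$. It is skew-symmetric.

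The space $\T_n\otimes\C$ is spanned by \emph{homogeneous} trees, in which each label lies in some $H_\alpha$. Such a tree is \emph{resonant} if the product of the types of its labels is $1$. The resonant trees span the generalized eigenspace $\T_n^0$ of $\tau$ for the eigenvalue $1$, where $\tau$ acts on all the labels. A bracket of resonant trees is a combination of resonant trees.

Throughout, $\Q$--multilinear maps with complex values are tacitly extended to complex multilinear maps.

\begin{proposition}\label{propextension}
Let $\chi$ be a linear form on $\T_n^0$ which is invariant under $\Aut\BlMod$ and vanishes on the brackets of resonant trees. There is a $\Q$--linear map $w:\A_n\BlMod\to\C$ such that $w\circ j=\chi$ on $\T_n^0$.
\end{proposition}

\begin{proof}
All diagrams in this proof have degree $n$. Set $w=0$ on those that contain a cycle. The others are forests. The terms of a relation have the same numbers of components and of cycles, except for the term $D''$ of $\LD$. This term has either one more cycle or one component less. We can therefore define $w$ on forests by induction on the number $c$ of trees.

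Given trees $T_1,\dots,T_c$, let $T_1*\dots*T_c$ be the plain forest with linkings $f^\circ(\gamma_v,\gamma_{v'})$ inside each tree, and $f_{vv'}=e(\gamma_v,\gamma_{v'})$ when $v$ lies in an earlier tree than $v'$. We call it a \emph{standard forest}. Besides the relations, we require that, for resonant trees,
\begin{equation}\label{eqnormal}
w(T_1)=\chi(T_1)\qquad\text{and}\qquad w(T_1*\dots*T_c)=0\quad\text{if }c\geq2.
\end{equation}
Assume that $w$ is constructed on the forests with less than $c$ trees.

\medskip\noindent\emph{Step 1: an affine space.}
Let $\X$ be the set of complex functions $u$ on the plain forests with $c$ numbered trees that satisfy $\AS$, $\IHX$ and $\LV$, and that satisfy $\LD$ in the form $u(D)=u(D')+w(D'')$. Each $u\in\X$ defines a multilinear form $m(T_1,\dots,T_c)=u(T_1*\dots*T_c)$ on the tuples of trees of total degree $n$. By $\LD$, this form determines $u$.

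Conversely, every multilinear form $m$ arises in this way. For a plain forest $D$ with trees $T_1,\dots,T_c$, set $D^\circ=T_1*\dots*T_c$ and $P_{vv'}=f^D_{vv'}-f^{D^\circ}_{vv'}\in\Lambda$. Define
\begin{equation}\label{equ}
u(D)=m(T_1,\dots,T_c)+\sum_{p\neq\emptyset}w(D^\circ_p),
\end{equation}
where $p$ runs over the non-empty sets of disjoint pairs of legs, and $D^\circ_p$ is obtained from $D^\circ$ by joining $v$ to $v'$ by $P_{vv'}$ for each pair $\{v,v'\}$ of $p$. The relations $\AS$ and $\IHX$ hold term by term. So does $\LV$ at a leg $v$, thanks to $\LE$ when $v$ is paired and to $\LV$ when it is not. In an $\LD$ relation at $\{v,v'\}$, only the sets $p$ that contain this pair contribute to $u(D)-u(D')$. Their contributions add up to $w(D'')$, as one sees by applying $\LD$ to all the other pairs of legs of $D''$. Hence $u\in\X$, and $\X$ is a finite dimensional affine space.

\medskip\noindent\emph{Step 2: a group action.}
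The group $G=\Z^c\rtimes S_c$ acts on plain forests with $c$ numbered trees. Permutations renumber the trees. The $i$-th generator of $\Z^c$ multiplies by $t$ the labels of the $i$-th tree, as well as the linkings $f_{vv'}$ with $v$ in this tree and $v'$ outside. This operation amounts to applying $\Hol$ at all the trivalent vertices of the tree, and then $\EV$. Hence it does not change the value of $w$ on the term $D''$ of an $\LD$ relation, and $G$ acts on $\X$ by affine maps. The group $\Aut\BlMod$ acts on $\X$ too, and the two actions commute.

Let $\X^0\subset\X$ be the affine subspace of the functions that satisfy \eqref{eqnormal} on the tuples of $c$ resonant trees. It is stable under $\Aut\BlMod$. We check that it is stable under $G$.

The group $G$ is generated by the adjacent transpositions and by the element $\rho$ that multiplies the first tree by $t$ and moves it to the last position. By the second equality of \eqref{eqe},
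\[
\rho(T_1*\dots*T_c)=T_2*\dots*T_c*\tau T_1.
\]
Since $\chi$ is invariant under $\tau$, the subspace $\X^0$ is stable under $\rho$.

Now renumber $T_1*\dots*T_c$ by the transposition $s_i=(i,i+1)$. By the first equality of \eqref{eqe}, the result differs from a standard forest by $P_{vv'}=\omega(\gamma_v,\gamma_{v'})$ for $v\in T_i$ and $v'\in T_{i+1}$. Joining two such pairs creates a cycle. Moreover, by $\LD$, the value of $w$ does not depend on the linkings inside a tree. So \eqref{equ} reads
\[
u\big(s_i(T_1*\dots*T_c)\big)=m(\dots,T_{i+1},T_i,\dots)+w\big(T_1*\dots*[T_i,T_{i+1}]*\dots*T_c\big).
\]
For resonant trees, the last term vanishes: by the assumption on $\chi$ if $c=2$, and by \eqref{eqnormal} if $c>2$. Hence $\X^0$ is stable under $s_i$.

\medskip\noindent\emph{Step 3: a fixed point.}
The direction of $\X^0$ is the space of multilinear forms that vanish on the resonant tuples. The $i$-th generator of $\Z^c$ acts on it through the action of $\tau$ on the $i$-th tree. So this direction is a sum of generalized eigenspaces for non-trivial characters of $\Z^c$, and $\X^0$ is the product of the corresponding affine spaces. On each factor, some generator does not have the eigenvalue $1$. It then has a unique fixed point, which the other generators also fix.

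Thus $\Z^c$ has a unique fixed point $u$ in $\X^0$. By uniqueness, $u$ is also fixed by $S_c$ and by $\Aut\BlMod$.

\medskip\noindent\emph{Step 4: arbitrary forests.}
Let $D$ be a forest with $c$ trees. We define $w(D)$ by linearity in the edge labels, so assume that they are powers of $t$. Choose an integer function $h$ on the vertices such that an edge from $a$ to $b$ is labelled $t^{h(b)-h(a)}$. Let $D^h$ be the plain forest with labels $t^{h(v)}\gamma_v$ and linkings $t^{h(v)-h(v')}f_{vv'}$, and set $w(D)=u(D^h)$. Since $u$ is fixed by $G$, this depends neither on $h$ nor on the numbering of the trees.

The relation $\LE$ holds by construction, while $\OR$ and $\Hol$ do not change $D^h$. The relations $\AS$, $\IHX$, $\LV$ and $\Aut$ are inherited from $u$. The relation $\EV$ is immediate for a power of $t$, and follows in general from $\LV$. Finally, an $\LD$ relation on $D$ gives an $\LD$ relation on $D^h$, and their terms $D''$ are related by $\Hol$ and $\EV$. This completes the induction.
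\end{proof}

\subsection{Sliding lollipops}

In a $\delta$--colored diagram, a \emph{lollipop} is a looped edge, with any label, together with the third edge at its vertex, which is labelled $1$ and called the \emph{stem}. To \emph{plant} a lollipop on an oriented edge is to subdivide this edge by the free end of the stem, with the cyclic order (incoming edge, stem, outgoing edge). The next lemma says that a lollipop behaves like the commuting legs used in the loop expansion; compare \cite{Kup}.

\begin{lemma}\label{lemmalollipop}
The following moves hold in $\A_n(\delta)$.
\begin{enumerate}
\item If the incoming and outgoing edges at the foot of a lollipop are labelled $P$ and $1$, these two labels may be exchanged.
\item Two lollipops planted on the same edge, and separated by a segment labelled $1$, may be exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $(P,Q)$ for the diagram in which the two edges are labelled $P$ and $Q$. Applying $\Hol$ at the foot and $\Hol'$ to the stem gives $(tP,Q)=(P,tQ)$. Hence $(RP,Q)=(P,RQ)$ for all $R\in\Lambda$ and $P,Q\in\frac1\delta\Lambda$. For $R\in\Lambda$, we get
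\[
\textstyle\big(\frac R\delta,1\big)=\big(\frac R\delta,\delta\cdot\frac1\delta\big)=\big(R,\frac1\delta\big)=\big(1,\frac R\delta\big),
\]
which is the first point.

By $\IHX$, the difference between the two diagrams of the second point is, up to sign, a diagram in which the first lollipop is planted on the stem of the second. Apply $\IHX$ to the part of this stem that is adjacent to its loop. We obtain the difference of two diagrams, in which the first lollipop is planted on the loop of the second, before and after the label of this loop. They are equal by the first point.
\end{proof}

Consequently, the result of planting two lollipops on given oriented and labelled edges is well defined in $\A_n(\delta)$, even if the two edges coincide.

\section{Case when $\Delta$ has an isolated quadruple of roots}

In this section, $(\lambda,\sigma,\mu,\nu)$ is an isolated quadruple, ordered so that $\dim H_\lambda=N$. These four numbers are multiplicatively independent, since a relation would give infinitely many exponents for the root $\lambda$. In particular, the eight roots $\lambda^{\pm1}$, $\sigma^{\pm1}$, $\mu^{\pm1}$, $\nu^{\pm1}$ are distinct. Fix an integer $L\geq2$, and set
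\[
k=N+1\qquad\text{and}\qquad n=2k+2L+2.
\]
As $L$ varies, $n$ runs over all the even integers $n\geq2N+8$. A tree of degree $n$ has $2k+2L+4$ legs.

\subsection{A linear form on resonant trees}

\paragraph{Cyclic words.}
A \emph{cyclic word} is a tensor product of elements of $H$, considered up to cyclic permutation. Let $T$ be a tree and $v$ one of its legs. Rooted at $v$, the rest of $T$ describes a Lie monomial $\ell_v$ in the other labels. Expand it by $[a,b]=ab-ba$, and set $\eta(T)=\gamma_v\ell_v$.

This combination of cyclic words is the signed sum, over all the planar embeddings of $T$, of the word read around $T$. So it does not depend on $v$, and it respects $\AS$ and $\IHX$. Moreover,
\begin{equation}\label{eqbracket}
\eta\big([T,T']\big)=\sum_{v\in T,\ v'\in T'}\omega(\gamma_v,\gamma_{v'})\,\ell_v\ell_{v'}=\partial_T\,\eta(T'),
\end{equation}
where $\partial_T$ is the derivation that replaces a letter $u$ by $\sum_{v\in T}\omega(\gamma_v,u)\,\ell_v$.

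\paragraph{Cramer's rule.}
Let $x_1,\dots,x_k\in H_\lambda$ and $y_1,\dots,y_k\in H_{\lambda^{-1}}$. Let $m_{ab}$ be the cofactors of the matrix $\big(\omega(x_a,y_b)\big)$; note that $m_{ab}$ involves neither $x_a$ nor $y_b$. Since $k>N$, the determinant of this matrix vanishes whatever the vectors are. Expanding it along a column or a row, we get
\begin{equation}\label{eqcramer}
\sum_am_{ab}\,x_a=0\qquad\text{and}\qquad\sum_bm_{ab}\,y_b=0.
\end{equation}
Set
\[
C_{ab}=m_{ab}\,\omega(x_a,y_b)\qquad\text{and}\qquad S_{ij}=\sum_{a\leq i,\ b\leq j}C_{ab}\quad\text{for }0\leq i,j\leq k.
\]
By \eqref{eqcramer}, $S_{ij}=0$ as soon as $i$ or $j$ belongs to $\{0,k\}$.

\paragraph{Admissible words.}
A \emph{frame} is a cyclic word
\[
x_1\dots x_k\;z_1\dots z_L\;y_1\dots y_k\;z'_1\dots z'_L
\]
whose four blocks have types $\lambda$, $\sigma$, $\lambda^{-1}$ and $\sigma^{-1}$. A \emph{$\mu$--spike} is a two-letter word whose letters have types $\mu$ and $\mu^{-1}$, in either order. A \emph{$\nu$--spike} is defined likewise. A cyclic word is \emph{admissible} if it is obtained from a frame by inserting a $\mu$--spike $cd$ just after $x_i$ and a $\nu$--spike $c'd'$ just after $y_j$, with $0<i,j<k$. To this word, assign the number
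\begin{equation}\label{eqchi}
\omega(c,d)\;\omega(c',d')\;\prod_{r=1}^L\omega(z_r,z'_r)\;\cdot\;S_{ij}.
\end{equation}
Assign $0$ to all the other words with homogeneous letters. This defines a linear form $\chi$ on cyclic words, and we also write $\chi$ for the form $\chi\circ\eta$ on $\T_n^0$. Formula \eqref{eqchi} remains valid when $i$ or $j$ belongs to $\{0,k\}$, since it then gives $0$.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=1.25]
\foreach \x in {0,1,2} {
 \draw[->,thick] (\x,0) -- (\x+0.55,0); \draw[thick] (\x+0.5,0) -- (\x+1,0);
 \draw[->,thick] (\x+1,2) -- (\x+0.45,2); \draw[thick] (\x+0.5,2) -- (\x,2);}
\foreach \y in {0,1} {
 \draw[->,thick] (3,\y) -- (3,\y+0.55); \draw[thick] (3,\y+0.5) -- (3,\y+1);
 \draw[->,thick] (0,\y+1) -- (0,\y+0.45); \draw[thick] (0,\y+0.5) -- (0,\y);}
\foreach \x in {0,1,2,3} {\fill (\x,0) circle (1.3pt); \fill (\x,2) circle (1.3pt);}
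\fill (0,1) circle (1.3pt); \fill (3,1) circle (1.3pt);
\draw[double] (1,0) -- (0.55,-0.6); \fill (0.55,-0.6) circle (1.3pt);
\draw[double] (2,2) -- (2.45,2.6); \fill (2.45,2.6) circle (1.3pt);
\node[left] at (0.55,-0.6) {$\mu^{\pm1}$};
\node[right] at (2.45,2.6) {$\nu^{\pm1}$};
\node[above] at (1.5,0.05) {$\lambda$};
\node[below] at (1.5,1.95) {$\lambda^{-1}$};
\node[right] at (3.05,1) {$\sigma$};
\node[left] at (-0.05,1) {$\sigma^{-1}$};
\end{tikzpicture}
\end{center}
\caption{The walk of an admissible word, for $k=3$ and $L=2$}\label{figwalk}
\end{figure}

\begin{lemma}\label{lemmashortcut}
Split an admissible word into two arcs, each with at least two letters. Assume that the product of the types in one of the arcs is a root of $\Delta$. Then one of the two arcs consists either of the $\mu$--spike and one adjacent letter, of type $\lambda$, or of the $\nu$--spike and one adjacent letter, of type $\lambda^{-1}$.
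\end{lemma}

\begin{proof}
Identify the group generated by $\lambda,\sigma,\mu,\nu$ with $\Z^4$. The types of the letters are the steps of a closed walk, shown in Figure \ref{figwalk}. It follows the boundary of a $k\times L$ rectangle in the plane of the first two coordinates. It leaves this plane twice, for one step forth and back, in the third and in the fourth direction. The bases of these two spikes lie on opposite sides of the rectangle and are not corners.

Since the quadruple is isolated, the two ends of the arcs are at distance $1$ in $\Z^4$. As $k,L\geq2$, they are either the tip and the base of a spike, or two consecutive points of the boundary of the rectangle. In the first case, one of the arcs is a single step, which is excluded.

In the second case, one of the arcs consists of the step between these two points, and possibly of spikes based at them. It has at least two letters, so it contains a spike. It cannot contain both, since their bases are at distance at least $L$. Finally, the base is not a corner, so the step lies on the same side as the spike.
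\end{proof}

\begin{proposition}\label{propcharacter}
The linear form $\chi$ on $\T_n^0$ is invariant under $\Aut\BlMod$ and vanishes on the brackets of resonant trees.
\end{proposition}

\begin{proof}
Automorphisms preserve the types and the form $\omega$, whence the invariance.

Let $T$ and $T'$ be homogeneous resonant trees, and assume that some term $\omega(\gamma_v,\gamma_{v'})\,\ell_v\ell_{v'}$ of \eqref{eqbracket} is non-zero and involves an admissible word; otherwise there is nothing to prove. This word is split into two arcs, coming from $\ell_v$ and $\ell_{v'}$, with at least two letters each. Since $T$ is resonant, the product of the types in the first arc is the inverse of the type of $\gamma_v$, which is a root. So Lemma \ref{lemmashortcut} applies.

Up to exchanging $T$ and $T'$, the tree $T$ has four legs. Their labels $x,y,c,d$ have types $\lambda,\lambda^{-1},\mu,\mu^{-1}$ or $\lambda,\lambda^{-1},\nu,\nu^{-1}$. We treat the first case; the second one is identical, with the second identity of \eqref{eqcramer} in place of the first. An admissible word has only two letters of type $\mu^{\pm1}$, so $T'$ has no leg of such a type. Hence $\partial_T$ acts only on the letters of $\eta(T')$ of type $\lambda^{\pm1}$.

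A letter of type $\lambda^{-1}$ is replaced by words in $y$, $c$ and $d$. There, $y$ is adjacent to $c$ or to $d$, and this never happens in an admissible word.

A letter $u$ of type $\lambda$ is replaced by a Lie monomial in $Eu$, $c$ and $d$, where $Eu=\omega(y,u)\,x$. A Lie monomial of degree $3$ is unchanged when its words are read backwards. So there are constants $p,q,r$ such that, with $u'=Eu$,
\[
\partial_Tu=p\,(cd\,u'+u'dc)+q\,(dc\,u'+u'cd)+r\,(c\,u'd+d\,u'c).
\]
The last two words cannot occur in an admissible word. The others can only if we start from a word $W$ which is a frame with a $\nu$--spike after some $y_j$. Take $u=x_i$ in such a word. The $\mu$--spike is inserted either just before or just after the $i$-th letter. As $\omega(d,c)=-\omega(c,d)$, the contribution to $\chi(\partial_TW)$ is
\[
(p-q)\,\omega(c,d)\,\big(S_{i-1,j}-S_{ij}\big)=-(p-q)\,\omega(c,d)\sum_{b\leq j}C_{ib},
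\]
evaluated with $Ex_i$ in place of $x_i$, times a factor that does not depend on $i$. The cofactor $m_{ib}$ does not involve $x_i$. Summing over $i$, we therefore get a multiple of
\[
\sum_{b\leq j}\omega\Big(E\Big(\sum_im_{ib}\,x_i\Big),\,y_b\Big),
\]
which vanishes by \eqref{eqcramer}.
\end{proof}

\subsection{An element of the kernel}

\paragraph{Labels.}
Every complex square matrix is similar to a symmetric one \cite[Section 4.4]{HJ}. Choose a basis $e_1,\dots,e_N$ of $H_\lambda$ in which the matrix of $\tau$ is symmetric, and let $e'_1,\dots,e'_N$ be the basis of $H_{\lambda^{-1}}$ such that $\omega(e_a,e'_b)=\delta_{ab}$. By Lemma \ref{lemmalinkings}, the matrix of the linkings
\[
g_{ab}=f^\circ(e_a,e'_b)
\]
is a rational function of the matrix of $\tau$. Hence $g_{ab}=g_{ba}$.

Choose also vectors $z,z',c,d,c',d'$, of types $\sigma,\sigma^{-1},\mu,\mu^{-1},\nu,\nu^{-1}$, such that
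\[
\omega(z,z')=\omega(c,d)=\omega(c',d')=1,
\]
and set $h_\mu=[c,d]$ and $h_\nu=[c',d']$.

For $\ba=(a_1,\dots,a_k)\in\{1,\dots,N\}^k$ and $1\leq i\leq k$, define $\e_i(\ba)$ as follows. If $a_i=1$ and the sequence $(a_1,\dots,a_{i-1},0,a_{i+1},\dots,a_k)$ is a permutation of $(0,1,\dots,N)$, then $\e_i(\ba)$ is the signature of this permutation. Otherwise, $\e_i(\ba)=0$. For $\pi\in S_k$, we have
\begin{equation}\label{eqsign}
\e_{\pi(i)}(\ba)=\sgn(\pi)\,\e_i(\ba\circ\pi).
\end{equation}

\paragraph{Trees.}
Let $F(u_1,\dots,u_k;v_1,\dots,v_k)$ be the tree that has a leg labelled $z$ at which the Lie monomial is
\[
\ad_{u_k}\cdots\ad_{u_1}\,\ad_z^{\,L-1}\,\ad_{z'}^{\,L-1}\,\ad_{v_1}\cdots\ad_{v_k}(z').
\]

\begin{lemma}\label{lemmaframe}
If the $u_i$ have type $\lambda$ and the $v_i$ have type $\lambda^{-1}$, then exactly one term in the expansion of $\eta(F)$ is a frame. It is $\pm\,u_1\dots u_k\,z^L\,v_1\dots v_k\,(z')^L$.
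\end{lemma}

\begin{proof}
Each operator $\ad$ puts its letter to the left or to the right of what has been built from the innermost $z'$. In a frame, one meets all the letters of type $\lambda^{-1}$, and none of type $\lambda$, when going forward from a letter of type $\sigma$ to a letter of type $\sigma^{-1}$. So the $v_i$ go to the left and the $u_i$ go to the right. The other letters $z'$ cannot precede the $v_i$, so they go to the right. The other letters $z$ cannot lie between the innermost $z'$ and the $u_i$, so they go to the left.
\end{proof}

For $\{\alpha,\beta\}=\{\mu,\nu\}$, graft $h_\alpha$ on the $i$-th leg of the first family and $h_\beta$ on the $j$-th leg of the second one:
\[
F^{\alpha\beta}_{ij}(\ba,\bb)=F\big(e_{a_1},\dots,[h_\alpha,e_{a_i}],\dots,e_{a_k};\ e'_{b_1},\dots,[h_\beta,e'_{b_j}],\dots,e'_{b_k}\big).
\]
This is a resonant tree of degree $n$. Define
\[
\kappa=\sum_{i,j,\ba,\bb}\e_i(\ba)\,\e_j(\bb)\,\Big(F^{\mu\nu}_{ij}(\ba,\bb)-F^{\nu\mu}_{ij}(\ba,\bb)\Big)\ \in\T_n^0.
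\]
When $N=1$ and $L=2$, this is a signed sum of eight trees of degree $10$.

\begin{proposition}\label{propkernel}
We have $\chi(\kappa)=\pm4\,(k!)^2$ and $\psi_n\circ j(\kappa)=0$.
\end{proposition}

\begin{proof}
In every word of $\eta(F^{\nu\mu}_{ij})$, a letter of type $\mu^{\pm1}$ is adjacent to a letter of type $\lambda^{-1}$. So $\chi$ vanishes on these trees.

The admissible words of $\eta(F^{\mu\nu}_{ij})$ come from the frame of Lemma \ref{lemmaframe}. The bracket with $h_\mu=cd-dc$ inserts a spike just before or just after the $i$-th letter, with opposite signs, and the two orders of the spike contribute $\omega(c,d)-\omega(d,c)=2$. The same holds for $h_\nu$. Hence, with the sign of Lemma \ref{lemmaframe},
\[
\chi\big(F^{\mu\nu}_{ij}(\ba,\bb)\big)=\pm4\,\big(S_{i-1,j-1}-S_{i,j-1}-S_{i-1,j}+S_{ij}\big)=\pm4\,C_{ij},
\]
evaluated at $x_r=e_{a_r}$ and $y_r=e'_{b_r}$. If $\e_i(\ba)\e_j(\bb)\neq0$, then $\omega(x_i,y_j)=1$ and $m_{ij}=\e_i(\ba)\e_j(\bb)$. There are $k\cdot N!=k!$ pairs $(i,\ba)$ with $\e_i(\ba)\neq0$. This gives the first formula.

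We turn to $\psi_n$. The linking $f^\circ$ vanishes unless the two types are inverse to each other. So, in a pairing that contributes, $c$ is joined to $d$ and $c'$ to $d'$. This turns $h_\mu$ and $h_\nu$ into two lollipops. The legs $z$ are joined to the legs $z'$. Finally, for some $\pi\in S_k$, the $r$-th leg of type $\lambda$ is joined to the $\pi(r)$-th leg of type $\lambda^{-1}$; call the result the $r$-th \emph{special edge}, and orient it in this direction. Fix $\pi$ and the pairing of the legs $z$ and $z'$. We show that the corresponding contribution vanishes.

Let $\Gamma_{il}(\ba,\bb)$ be the diagram obtained from $F$ by this pairing, with the label $g_{a_rb_r}$ on the $r$-th special edge for all $r$, with the lollipop of $h_\mu$ planted on the $i$-th special edge, and with that of $h_\nu$ planted on the $l$-th one. It is well defined by Lemma \ref{lemmalollipop}. Since the matrix $(g_{ab})$ is symmetric,
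\begin{equation}\label{eqsym}
\Gamma_{il}(\ba,\bb)=\Gamma_{il}(\bb,\ba).
\end{equation}
The trees $F^{\mu\nu}_{i,\pi(l)}(\ba,\bb)$ and $F^{\nu\mu}_{i,\pi(l)}(\ba,\bb)$ give respectively
\[
-\Gamma_{il}(\ba,\bb\circ\pi)\qquad\text{and}\qquad-\Gamma_{li}(\ba,\bb\circ\pi).
\]
The sign comes from the vertex grafted on the leg of type $\lambda^{-1}$, whose cyclic order is opposite to that of a planted lollipop. By \eqref{eqsign}, after renaming $\bb\circ\pi$ as $\bb$, the contribution is
\[
-\sgn(\pi)\sum_{i,l,\ba,\bb}\e_i(\ba)\,\e_l(\bb)\,\Big(\Gamma_{il}(\ba,\bb)-\Gamma_{li}(\ba,\bb)\Big).
\]
By \eqref{eqsym}, exchanging $(i,\ba)$ with $(l,\bb)$ changes this sum into its opposite. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
By Propositions \ref{propextension} and \ref{propcharacter}, there is a linear map $w$ on $\A_n\BlMod$ with $w\circ j=\chi$ on $\T_n^0$. By Proposition \ref{propkernel}, $w\circ j$ does not vanish on the kernel of the complexification of $\psi_n\circ j$. This kernel is spanned over $\C$ by the kernel of $\psi_n\circ j$ in $\T_n$. So there is $\kappa_0\in\T_n$ with $\psi_n(j(\kappa_0))=0$ and $w(j(\kappa_0))\neq0$. In particular, $j(\kappa_0)\neq0$.
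\end{proof}

\section{Consequences for knots}

\subsection{Pairs of knots in $S^3$}

\begin{proof}[Proof of Theorem \ref{thknots}]
Identify $\Al$ with $H_1(\widetilde X;\Q)$. Take $\kappa_0$ as above and write $\kappa_0=T_1+\dots+T_s$, where the $T_r$ are trees and the coefficients have been absorbed in the labels. Multiplying all the labels by an integer $q>0$ multiplies $\kappa_0$ by $q^{n+2}$, so we may do it freely.

We first choose the leaves. After such a multiplication, each label $\gamma_v$ is the class of a lift of a knot in $X$. Crossing changes between these knots do not affect the classes, so we may assume that they form a trivial link in $S^3$. Their equivariant linking numbers then vanish at $t=1$. Hence they differ from the $f^\circ(\gamma_v,\gamma_{v'})$ by elements of $(t-1)\Lambda$.

Replace every leaf by its $(q,1)$--cable, and multiply the labels by $q$. The link is still trivial, and the differences are multiplied by $q^2$. So we may assume that they lie in $(t-1)\Z[t^{\pm1}]$. Now add two opposite clasps between two leaves, along parallel arcs, and pass one of the arcs across $K$. This changes their equivariant linking number by $\pm(t^{m+1}-t^m)$, where $m$ can be prescribed by the choice of the arcs. It changes neither the homology classes nor the isotopy class of the link in $S^3$. We can thus arrange that, within each tree, the equivariant linking numbers are the $f^\circ(\gamma_v,\gamma_{v'})$.

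Give the leaves the framing $0$ and choose disjoint discs bounded by them in $S^3$. Embed the rest of the trees in $X$, away from these discs. By winding edges around meridians of $K$, we can ensure that the chosen lifts of the leaves of $T_r$ are attached to a single lift of $T_r$. We obtain disjoint null Y--links $\Gamma_1,\dots,\Gamma_s$ realizing $j(T_1),\dots,j(T_s)$.

If a component of a Y--link has a $0$--framed leaf that bounds a disc meeting nothing else, then this component can be removed without changing the result of the surgery \cite{GGP,Hab}. Apply this repeatedly, along the edges of the trees. Forgetting $K$, we see that surgery on $\Gamma_1\cup\dots\cup\Gamma_r$ gives back $S^3$. Let $K_r\subset S^3$ be the resulting knot, with $K_0=K$. Since $T_r$ is connected, we see in the same way that surgery on a proper sublink of $\Gamma_r$ does not change $(S^3,K_{r-1})$. As $n$ is even, it follows that
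\[
(S^3,K_r)-(S^3,K_{r-1})=[(S^3,K_{r-1});\Gamma_r]\equiv[(S^3,K);\Gamma_r]\mod\F_{n+1}.
\]
The congruence holds because one more surgery changes a bracket by an element of $\F_{n+1}$.

Set $K'=K_s$. Then $(S^3,K')-(S^3,K)$ belongs to $\F_n$, which is the first point. Its class modulo $\F_{n+1}$ is $\varphi_n(j(\kappa_0))$. By Theorem \ref{thknown}, the image of this class under $Z_n$ is $\psi_n(j(\kappa_0))=0$, and the class itself is not zero. These are the last two points.
\end{proof}

\subsection{Existence of isolated quadruples}

Corollary \ref{corgeneric} follows from Theorem \ref{thmain} and from the next two lemmas.

\begin{lemma}
Fix $g\geq4$. The proportion of the Conway polynomials $1+a_1z^2+\dots+a_gz^{2g}$ with $|a_i|\leq B$ for which $\Delta$ has an isolated quadruple of simple roots tends to $1$ as $B\to\infty$.
\end{lemma}

\begin{proof}
The polynomial $\Delta$ is obtained by setting $z^2=t-2+t^{-1}$. For indeterminates $t_1,\dots,t_g$, define the $a_i$ by
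\[
1+a_1z^2+\dots+a_gz^{2g}=\prod_{i=1}^g\Big(1-\frac{z^2}{t_i-2+t_i^{-1}}\Big).
\]
Then $\Q(a_1,\dots,a_g)$ is the subfield of $\Q(t_1,\dots,t_g)$ fixed by the group $W=(\Z/2)^g\rtimes S_g$ of inversions and permutations of the $t_i$. So $W$ is the Galois group of the generic $\Delta$. By Hilbert's irreducibility theorem \cite[Chapter 3]{Ser}, outside a set of integer points of density zero, $\Delta$ has $2g$ simple roots $\lambda_1^{\pm1},\dots,\lambda_g^{\pm1}$ and has Galois group $W$.

Suppose then that $\prod\lambda_i^{r_i}=1$ with some $r_i\neq0$. Applying the Galois automorphism that inverts only $\lambda_i$, we get $\lambda_i^{2r_i}=1$. All the roots, being conjugate, are then roots of unity. This is impossible since $W$ is not abelian. So the $\lambda_i$ are multiplicatively independent, and any four of them form an isolated quadruple.
\end{proof}

\begin{lemma}
If the roots of $\Delta$ generate a group of rank $r\geq21$, then $\Delta$ has an isolated quadruple of roots.
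\end{lemma}

\begin{proof}
Tensoring the group with $\R$, we send the roots to a finite symmetric set $S$ that spans $\R^r$. By John's theorem \cite{Joh}, there is a Euclidean norm for which $S$ lies in the unit ball and contains unit vectors $u_i$ such that $\sum c_i\langle x,u_i\rangle^2=|x|^2$ for all $x$, with suitable weights $c_i>0$. Taking the trace gives $\sum c_i=r$.

As in the Dvoretzky--Rogers lemma \cite{DR}, averaging with these weights allows us to choose $v_1,\dots,v_4$ successively among the $u_i$ so that
\[
\sum_{i<j}\langle v_i,v_j\rangle^2\leq\frac{j-1}r\qquad\text{for }j=2,3,4.
\]
Let $a\in\Z^4$ and $v=\sum a_iv_i$. If $|a|^2=2$, then $|v|^2\geq2-2\sqrt{3/r}>1$. If $|a|^2\geq3$, use the Cauchy--Schwarz inequality and the bound $\sum_{i<j}a_i^2a_j^2\leq\frac38|a|^4$ to get
\[
|v|^2\geq|a|^2-2\sqrt{\tfrac6r}\sqrt{\tfrac38}\,|a|^2\geq3\Big(1-\frac3{\sqrt r}\Big)>1.
\]
In both cases, $v\notin S$. Since $1$ is not a root of $\Delta$, any four roots that map to $v_1,\dots,v_4$ form an isolated quadruple.
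\end{proof}

\end{document}
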